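\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\numberwithin{equation}{section}
\renewcommand{\theequation}{\thesection-\arabic{equation}}

\newcommand{\bA}{\mathbb A}
\newcommand{\CC}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\newcommand{\GG}{\mathbb G}
\newcommand{\PP}{\mathbb P}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
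\newcommand{\fc}{\mathfrak c}
\newcommand{\sI}{\mathsf I}
\newcommand{\sK}{\mathsf K}
\newcommand{\sR}{\mathsf R}
\newcommand{\kbar}{\overline{k}}
\newcommand{\ex}{\mathrm{ext}}
\newcommand{\se}{\mathrm{sec}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Bir}{Bir}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title[Genus one curves and motivic invariants]{The genus one curves that occur in the motivic invariants of Cremona transformations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The motivic invariant of a Cremona transformation, defined by Lin and Shinder, is the formal difference between the divisors it creates and those it contracts. We show that any two derived equivalent genus one curves over a field of characteristic zero give such a difference after multiplication by a projective space. This was known for curves of index five. The converse holds when the Jacobian has no complex multiplication. Over the complex numbers we determine all linear combinations of elliptic curves that occur: they are the relations that hold in the Grothendieck group of abelian varieties.
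\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Throughout, $k$ is a field of characteristic zero and $\kbar$ is its algebraic closure.

A genus one curve over $k$ is smooth, projective, and geometrically connected. It need not have a rational point.

The {\sf period} of such a curve $C$ is the order of its class in $H^1(k,\Pic^0_C)$. Its {\sf index} is the least positive degree of a line bundle on $C$.

\subsection{The motivic invariant $c(\varphi)$}

Let $\varphi:X\dashrightarrow Y$ be a birational map between smooth projective $k$-varieties of dimension $N$. A prime divisor on $X$ is {\sf exceptional} for $\varphi$ if $\varphi$ is not an isomorphism at its generic point. Lin and Shinder \cite{LS} define
\[
c(\varphi)\;:=\;\sum_{D\text{ exceptional for }\varphi^{-1}}[D]\;-\sum_{D\text{ exceptional for }\varphi}[D],
\]
an element of the free abelian group on the birational classes of $(N-1)$-dimensional $k$-varieties. They show that
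\begin{equation}\label{eq.additive}
c(\psi\circ\varphi)\;=\;c(\psi)+c(\varphi).
\end{equation}
Thus $c$ is a homomorphism on the Cremona group $\Bir(\PP^N_k)$. By showing that it can be non-zero they proved that many Cremona groups are not generated by elements of finite order.

The image of this homomorphism is not known. This paper concerns the part of the image that comes from genus one curves.

\subsection{The group $\sI(k)$}

Consider the free abelian group on the isomorphism classes of genus one curves over $k$. We say that $\sum a_i[C_i]$ {\sf occurs in dimension $N$} if there is a $\varphi\in\Bir(\PP^N_k)$ such that
\[
c(\varphi)\;=\;\sum a_i\,[C_i\times\PP^{N-2}].
\]
An element that occurs in dimension $N$ also occurs in dimension $N+1$, as one sees by taking $\varphi\times\mathrm{id}_{\PP^1}$. Hence, by \eqref{eq.additive}, the elements that occur in some dimension form a subgroup. We denote it by $\sI(k)$.

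We address two questions:
\begin{enumerate}
\item for which pairs of curves does $[C']-[C]$ belong to $\sI(k)$?
\item what is $\sI(\CC)$?
\end{enumerate}

The answer to the first involves derived categories. Antieau, Krashen, and Ward \cite{AKW} showed that genus one curves $C$ and $C'$ are derived equivalent over $k$ if and only if $C'\cong\Pic^d_C$ for some $d$ that is prime to the period of $C$.

\subsection{Main results}

\begin{theorem}[Corollary~\ref{cor.derived} and Theorem~\ref{thm.converse}]\label{thm.main.pairs}
Let $C$ and $C'$ be genus one curves over $k$.
\begin{enumerate}
\item If $C$ and $C'$ are derived equivalent, then $[C']-[C]\in\sI(k)$.
\item If $[C']-[C]\in\sI(k)$ and $\End_k(\Pic^0_C)=\ZZ$, then $C$ and $C'$ are derived equivalent.
\end{enumerate}
\end{theorem}

Part (1) comes from an explicit birational automorphism of a Grassmannian.

\begin{theorem}[Theorem~\ref{thm.grass}]\label{thm.main.grass}
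Suppose $C$ has a line bundle of degree $n$. Let $r$ and $d$ be integers such that $2\le r\le n-2$ and $rd\equiv-1 \pmod n$, and let $N=(r-1)(n-r+1)$. There are prime divisors $D$ and $D'$ on $\Gr(r-1,n)$, birational to $C\times\PP^{N-2}$ and $\Pic^d_C\times\PP^{N-2}$ respectively, and a birational automorphism $\varphi$ of $\Gr(r-1,n)$ such that $c(\varphi)=[D']-[D]$.
\end{theorem}

\begin{theorem}[Theorem~\ref{thm.complex}]\label{thm.main.complex}
Let $E_1,\dots,E_a$ and $E_1',\dots,E_b'$ be complex elliptic curves. Then $\sum[E_i]-\sum[E_j']$ belongs to $\sI(\CC)$ if and only if there is an abelian variety $P$ such that
\[
E_1\times\dots\times E_a\times P\;\cong\;E_1'\times\dots\times E_b'\times P.
\]
The group $\sI(\CC)$ is generated by the elements
\[
[E]-[E/K_p]-[E/K_q]+[E/(K_p+K_q)],
\]
where $K_p$ and $K_q$ are subgroups of $E$ whose orders are distinct primes.
\end{theorem}

We do not determine all of $\sI(k)$ when $k$ is not algebraically closed, and we do not treat curves of higher genus. We make no claim that our dimensions are the smallest possible.

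\subsection{Some special cases}

\begin{enumerate}
\item When $r=2$ and $n$ is odd, $\Gr(r-1,n)=\PP^{n-1}$ and $D'$ is the secant hypersurface to an elliptic normal curve. When $n=5$, $\varphi$ is the classical quadro-cubic transformation of $\PP^4$.

\item When $n=8$ and $r=3$, $\varphi$ acts on $\Gr(2,8)$. Hence $[\Pic^3_C]-[C]$ occurs in dimension 12.

\item Over a number field every elliptic curve $E$ has torsors of every period \cite{CS}. If $\End_k(E)=\ZZ$ and $C$ has period $m$, then $\Pic^d_C\cong C$ if and only if $d\equiv\pm1\pmod m$. Thus Theorem~\ref{thm.main.pairs} gives non-zero invariants for $m=5$ and for every $m\ge7$.

\item Let $S\to\PP^1$ be a relatively minimal complex elliptic surface of non-zero Kodaira dimension. Every Fourier--Mukai partner $S'$ of $S$ is a relative Jacobian whose degree is prime to the index of the generic fiber \cite{BM}. By Corollary~\ref{cor.fibrations}, $[S'\times\PP^j]-[S\times\PP^j]$ is the invariant of a complex Cremona transformation for some $j$.

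\item When $\{p,q\}=\{2,3\}$, the generator in Theorem~\ref{thm.main.complex} occurs in dimension 25. It is non-zero if $E$ has no complex multiplication.

\item The hypothesis in Theorem~\ref{thm.main.pairs}(2) cannot be removed. The order $\ZZ[3i]$ has a non-principal invertible ideal $\fa$, and $\ZZ[i]$ is a principal ideal domain. By \eqref{eq.cm1}, $[\CC/\fa]-[\CC/\ZZ[3i]]\in\sI(\CC)$. These two curves are not isomorphic, so are not derived equivalent.
\end{enumerate}

\subsection{Content and methods}

Section~\ref{sec.prelim} records what we need about $c$ and about vector bundles.

In Section~\ref{sec.grass} we fix a line bundle $\cL$ of degree $n$ and examine the exact sequences
\[
0\to\cO_C^{\oplus(r-1)}\to\cE\to\cL\to0 .
\]
The general middle term is the unique stable bundle $\cB$ of rank $r$ and determinant $\cL$. A general sequence is therefore determined by a subspace of $\Ext^1(\cL,\cO_C)$, and also by a subspace of $H^0(\cB)$. This gives $\varphi$. The locus where the middle term is a given bundle $\cE$ has codimension $\dim\End(\cE)-1$, and it follows that only one family of unstable bundles sweeps out a divisor. That family is parametrized by $\Pic^d_C$.

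In Section~\ref{sec.alb} we use weak factorization and Albanese schemes to obtain a necessary condition for membership in $\sI(k)$.

Section~\ref{sec.complex} shows that this condition is sufficient over $\CC$. The Cremona transformations in that section come from isomorphisms between tori over $\CC(t)$ that are split by a dihedral extension. The isomorphism between their character lattices is constructed in Appendix~\ref{app.lattices}.

\subsection{Earlier work}

The invariant $c$ vanishes on birational automorphisms of surfaces \cite{LSZ} and of complex threefolds \cite{LS,LS2}. The non-zero values on Cremona groups found in \cite{LS} come from genus one curves of index five, from elliptic surfaces having such a curve as generic fiber, and from the K3 surfaces of degree 12 studied by Hassett and Lai \cite{HL}. In each case the two varieties are derived equivalent. The paper \cite{LS2} shows that the varieties occurring in $c(\Bir(\PP^N))$ are unbounded when $N\ge4$.

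Kuznetsov and Shinder \cite{KuS} proposed comparing derived equivalence with L-equivalence, which is equality in the Grothendieck ring of varieties after inverting the affine line. Shinder and Zhang \cite{SZ} proved that $C$ and $\Pic^2_C$ are L-equivalent when $C$ has index five. Theorem~\ref{thm.main.pairs} makes the analogous comparison for $c$. It does not assert L-equivalence.

The partition of an extension space by middle terms goes back to Feigin and Odesskii \cite{FO}. For $r=2$ and $k=\CC$, Chirvasitu, Kanda, and Smith \cite{CKS} identify the pieces with quotients of spaces of sections by $\Aut(\cE)$, compute their dimensions, and relate them to secant varieties. Lemma~\ref{lem.w} and the dimension count in Proposition~\ref{prop.Dext} extend that quotient description to higher rank. Polishchuk \cite{Pol} studies Cremona transformations that come from extensions by a single copy of $\cO_C$. Parametrizing bundles by extensions with trivial kernel is a method of Newstead \cite{New}; see also \cite{KiS}.

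The use of cancellation in Section~\ref{sec.alb} is modeled on Efimov's work on L-equivalence \cite{Efi}. The resolution \eqref{eq.resolution} is familiar from work on the rationality of tori \cite{Kly}, and the comparison of two resolutions is a standard device from \cite{CTS}. Prasad \cite{Pra} used isomorphic permutation lattices to produce curves with isomorphic Jacobians.

\section{Preliminary results about $c$ and about bundles on $C$}\label{sec.prelim}

\subsection{Computing $c$ from boundary divisors}

If $U$ is a dense open subset of $X$, we write $\partial U$ for the sum of the birational classes of the codimension-one components of $X-U$.

\begin{lemma}\label{lem.boundary}
Let $\varphi:X\dashrightarrow Y$ be a birational map between smooth projective varieties.
\begin{enumerate}
\item If $\varphi$ restricts to an isomorphism $U\to U'$ between dense open sets, then $c(\varphi)=\partial U'-\partial U$.
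\item If $X\cong Y$ and $X$ is rational of dimension $N$, then $c(\varphi)\in c(\Bir(\PP^N_k))$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The exceptional divisors lie outside $U$ and $U'$. The other divisorial components of $X-U$ and $Y-U'$ are matched birationally by $\varphi$, so they cancel.

(2) Identify $Y$ with $X$ and choose a birational map $\psi:X\dashrightarrow\PP^N$. By \eqref{eq.additive}, $c(\psi\varphi\psi^{-1})=c(\varphi)$.
\end{proof}

\subsection{Vector bundles on $C$}\label{ssec.bundles}

The following facts about bundles on $C_{\kbar}$ are due to Atiyah \cite{Ati}; see also \cite{Tu}.
\begin{enumerate}
\item[(B1)] Two indecomposable bundles of the same rank and degree differ by tensoring with a line bundle of degree zero.
\item[(B2)]If the rank and the degree $e$ are relatively prime, then the notions indecomposable, semistable, and stable coincide. The determinant is then an isomorphism from the moduli space of stable bundles to $\Pic^e_C$.
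\item[(B3)]If $\cS$ and $\cT$ are semistable and $\cS$ has smaller slope than $\cT$, then $\Hom(\cT,\cS)=0$ and $\dim\Hom(\cS,\cT)=\rank\cS\cdot\deg\cT-\rank\cT\cdot\deg\cS$.
\end{enumerate}
In particular, a semistable bundle of positive degree has $H^1=0$, and one of slope $>1$ is globally generated. Since $\omega_C\cong\cO_C$, $H^1(\cE)$ is dual to $\Hom(\cE,\cO_C)$.

\subsection{Invariants of triangular actions}

\begin{lemma}[Miyata]\label{lem.miyata}
Let $\Gamma$ be a group of $K$-algebra automorphisms of $K[t_1,\dots,t_N]$ that preserves each subring $K[t_1,\dots,t_i]$. Then $K(t_1,\dots,t_N)^\Gamma$ is purely transcendental over $K$.
\end{lemma}

\begin{proof}
If a group $\Gamma$ acts on a polynomial ring $F[t]$ and preserves the field $F$, then $F(t)^\Gamma=F^\Gamma(f)$ for some invariant polynomial $f$ \cite{Miy}. Apply this with $F=K(t_1,\dots,t_{i-1})$ and $t=t_i$, for $i=1,\dots,N$.
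\end{proof}

\section{Extensions of $\cL$ by trivial bundles and their middle terms}\label{sec.grass}

\subsection{The notation $n$, $r$, $s$, $N$, $\rho$, and $d$}

In this section $\cL$ is a line bundle of degree $n$ on $C$, and $r$ is an integer prime to $n$ such that $2\le r\le n-2$. We set
\[
s\;:=\;r-1,\qquad N\;:=\;s(n-s).
\]
Let $\rho$ and $d$ be the unique integers such that
\begin{equation}\label{eq.rho}
\rho n-rd\;=\;1,\qquad 0<\rho<r .
\end{equation}
Since $n\ge r+2$, we have $rd=\rho n-1>\rho r$. Hence
\begin{equation}\label{eq.slopes}
1\;<\;\frac d\rho\;<\;\frac nr\;<\;\frac{n-d}{r-\rho}.
\end{equation}

The vector space $V:=\Ext^1(\cL,\cO_C)$ has dimension $n$. We write $\GG_\ex$ for the Grassmannian of $s$-dimensional subspaces of $V$. A point $W\in\GG_\ex$ determines an extension
\[
0\to W^*\otimes\cO_C\to\cE_W\to\cL\to0
\]
whose connecting map $\Hom(W^*\otimes\cO_C,\cO_C)\to V$ is the inclusion of $W$. Since that map is injective, $\Hom(\cE_W,\cO_C)=0$.

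We call a bundle $\cE$ {\sf admissible} if it has rank $r$, $\det\cE\cong\cL$, and $H^1(\cE)=0$. Such a bundle has $h^0(\cE)=n$. Every $\cE_W$ is admissible.

\subsection{The morphism $w:X(\cE)\to\GG_\ex$}

If $\cE$ is admissible we define the open set
\[
X(\cE)\;:=\;\{\Sigma\in\Gr(s,H^0(\cE))\mid\Sigma\otimes\cO_C\to\cE\text{ is injective on every fiber}\}.
\]
If $\Sigma\in X(\cE)$, then $\cE/(\Sigma\otimes\cO_C)$ is a line bundle, so is isomorphic to $\cL$. The connecting map $\Sigma^*\to V$ is injective because $\Hom(\cE,\cO_C)=0$. Its image does not depend on the identification of the quotient with $\cL$, and we denote it by $w(\Sigma)$.

The same definitions apply to a bundle $\cE$ on $C\times T$ whose geometric fibers over $T$ are admissible. In that case $X(\cE)$ is open in a Grassmann bundle over $T$.

\begin{lemma}\label{lem.w}
Let $\cE$ and $\cE'$ be admissible bundles on $C_{\kbar}$.
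\begin{enumerate}
\item The image of $X(\cE)$ under $w$ is $\{W\mid\cE_W\cong\cE\}$.
\item If $\Sigma\in X(\cE)$ and $\Sigma'\in X(\cE')$, then $w(\Sigma)=w(\Sigma')$ if and only if some isomorphism $\cE\to\cE'$ sends $\Sigma$ to $\Sigma'$.
\item The stabilizer in $\Aut(\cE)$ of a point in $X(\cE)$ is the group of scalars.
\end{enumerate}
For a family of admissible bundles over a reduced base $T$, $w$ is a morphism.
\end{lemma}

\begin{proof}
(1) and (2). If $W=w(\Sigma)$, then the connecting map identifies $\Sigma^*$ with $W$, and the extension defined by $\Sigma$ becomes the extension defining $\cE_W$. Thus $(\cE,\Sigma)\cong(\cE_W,W^*)$. On the other hand, $w(W^*)=W$, and $w(\Sigma)$ depends only on the isomorphism class of the pair $(\cE,\Sigma)$.

(3) If $\gamma$ preserves $\Sigma$, it acts on the quotient $\cL$ by a scalar $\lambda$. Then $\gamma-\lambda$ maps $\cE$ into $\Sigma\otimes\cO_C$, so is zero.

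For the last statement let $X=X(\cE)$, and let $\cU$ be the tautological bundle on $X$. The quotient $\cE/\cU$ on $C\times X$ is isomorphic to $\cL\boxtimes\cN$ for a line bundle $\cN$ on $X$. The class of the resulting extension gives a homomorphism $\cU^*\otimes\cN\to V\otimes\cO_X$ that is the connecting map on each fiber. It is therefore a subbundle, and defines $w$.
\end{proof}

\subsection{The divisor $D_\se$}

Suppose $\cE$ is admissible and globally generated. We define
\[
J(\cE)\;:=\;\{(x,[\sigma],\Sigma)\in C\times\PP H^0(\cE)\times\Gr(s,H^0(\cE))\mid\sigma\in\Sigma,\ \sigma(x)=0\}.
\]
Its image in the Grassmannian is the complement of $X(\cE)$. The pairs $(x,[\sigma])$ form the projectivization of a vector bundle of rank $n-r$ on $C$, and $J(\cE)$ is a Zariski-locally trivial $\Gr(s-1,n-1)$-bundle over that. Hence
\begin{equation}\label{eq.dimJ}
\dim J(\cE)\;=\;(n-r)+(s-1)(n-s)\;=\;N-1,
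\end{equation}
and $J(\cE)$ is birational to $C\times\PP^{N-2}$ over any field of definition for $\cE$. In particular, $X(\cE)\ne\varnothing$.

Let $U_\ex\subseteq\GG_\ex$ be the open set where $\cE_W$ is geometrically stable. The stable bundle on $C_{\kbar}$ of rank $r$ and determinant $\cL$ is admissible and globally generated, so $U_\ex\ne\varnothing$ by Lemma~\ref{lem.w}(1). Since $k$ is infinite, $U_\ex$ has a $k$-point $W_0$. We define
\[
\cB\;:=\;\cE_{W_0},\qquad\GG_\se\;:=\;\Gr(s,H^0(\cB)),\qquad D_\se\;:=\;\GG_\se-X(\cB).
\]
All three are defined over $k$.

\begin{proposition}\label{prop.iso}
The morphism $w:X(\cB)\to U_\ex$ is an isomorphism.
\end{proposition}

\begin{proof}
By (B2), $\cE_W\cong\cB_{\kbar}$ for every $W\in U_\ex(\kbar)$. The only automorphisms of $\cB_{\kbar}$ are scalars, so $w$ is bijective on $\kbar$-points by Lemma~\ref{lem.w}. In characteristic zero a bijective morphism between smooth varieties is an isomorphism.
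\end{proof}

\begin{proposition}\label{prop.Dsec}
$D_\se$ is a prime divisor that is birational over $k$ to $C\times\PP^{N-2}$.
\end{proposition}

\begin{proof}
By \eqref{eq.dimJ}, it suffices to show that $J(\cB)\to\GG_\se$ is generically injective. We do this by showing that the pairs of distinct points $(x,[\sigma],\Sigma)$ and $(x',[\sigma'],\Sigma)$ form a set of dimension $\le N-2$.

The pairs with $[\sigma]\ne[\sigma']$ exist only if $s\ge2$. They form a set of dimension at most
\[
2(n-r)+(s-2)(n-s)\;=\;N-2 .
\]

If $[\sigma]=[\sigma']$, then $x\ne x'$ and $\sigma\in H^0(\cB(-x-x'))$. The bundle $\cB(-x-x')$ is stable of degree $n-2r$, and $n\neq 2r$. There are therefore no such pairs if $n<2r$. If $n>2r$ they form a set of dimension at most
\[
2+(n-2r-1)+(s-1)(n-s)\;=\;N-r\;\le\;N-2 .\qedhere
\]
\end{proof}

\subsection{The divisor $D_\ex$}

Let $C':=\Pic^d_C$. By \eqref{eq.rho}, both $(\rho,d)$ and $(r-\rho,n-d)$ are pairs of relatively prime integers. Given $\lambda\in C'(\kbar)$, we define
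\begin{align*}
\cS_\lambda&\;:=\;\text{the stable bundle of rank $\rho$ and determinant $\lambda$},\\
\cT_\lambda&\;:=\;\text{the stable bundle of rank $r-\rho$ and determinant $\cL\otimes\lambda^{-1}$}.
\end{align*}
By \eqref{eq.slopes}, $\cS_\lambda\oplus\cT_\lambda$ is admissible and globally generated. By (B3) and \eqref{eq.rho},
\begin{equation}\label{eq.homs}
\dim\Hom(\cS_\lambda,\cT_\lambda)=1\qquad\text{and}\qquad\Hom(\cT_\lambda,\cS_\lambda)=0 .
\end{equation}

\begin{lemma}\label{lem.fine}
There are bundles $\cS$ and $\cT$ on $C\times C'$, defined over $k$, whose fibers over $\lambda$ are $\cS_\lambda$ and $\cT_\lambda$.
\end{lemma}

\begin{proof}
By (B2), the stack of stable bundles of rank $\rho$ and degree $d$ is a $\GG_m$-gerbe over $C'$. A universal bundle exists if the class of this gerbe is zero, and that class is annihilated by the rank of every twisted vector bundle. The spaces $H^0(\cS_\lambda)$ and $H^0(\cS_\lambda\otimes\cL)$ form twisted bundles of ranks $d$ and $d+\rho n$. These are relatively prime by \eqref{eq.rho}, so $\cS$ exists.

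The same argument applies to $\cT$ because $r(n-d)-(r-\rho)n=1$.
\end{proof}

\begin{proposition}\label{prop.Dext}
$\GG_\ex-U_\ex$ has exactly one component of codimension one. That component, $D_\ex$, is birational over $k$ to $C'\times\PP^{N-2}$.
\end{proposition}

\begin{proof}
{\bf The divisor.} Let $D_\ex$ be the closure of the image of $w:X(\cS\oplus\cT)\to\GG_\ex$. It is disjoint from $U_\ex$. The domain of $w$ is geometrically irreducible of dimension $N+1$. The bundles $\cS_\lambda\oplus\cT_\lambda$ are pairwise non-isomorphic so, by Lemma~\ref{lem.w}(2), the fibers of $w$ are the orbits of the groups $\Aut(\cS_\lambda\oplus\cT_\lambda)$. These groups are connected of dimension three by \eqref{eq.homs}, so the fibers are irreducible of dimension two by Lemma~\ref{lem.w}(3). Hence $\dim D_\ex=N-1$.

\smallskip
{\bf There are no others.} We may assume $k=\kbar$. Suppose $W\notin U_\ex$, and write $\cE_W$ as a direct sum of $m$ indecomposable bundles of ranks $r_i$ and degrees $d_i$. Since $H^1(\cE_W)=0$, every $d_i$ is $\ge0$. There are therefore only finitely many possibilities for the list $(r_i,d_i)$. By (B2), $m\ge2$. Since $r$ and $n$ are relatively prime the slopes $d_i/r_i$ are not all equal, so
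\[
\Delta\;:=\;\sum_{i<j}|r_id_j-r_jd_i|\;\ge\;1 .
\]

Fix such a list, and fix indecomposable bundles $\cF_i$ with these ranks and degrees. By (B1), every bundle of this type is $\bigoplus\cF_i\otimes\mu_i$ for some $\mu_i\in\Pic^0_C$. The admissible ones are parametrized by a locally closed subset $T\subseteq(\Pic^0_C)^m$, and $\dim T\le m-1$ because the determinant is fixed. If $\cE$ denotes this family, then $\dim X(\cE)\le N+m-1$.

By Riemann--Roch, $\dim\End(\cE_t)\ge m+\Delta$ for every $t\in T$. By Lemma~\ref{lem.w}, the fiber of $w$ through any point of $X(\cE)$ contains an orbit through that point of dimension $\ge m+\Delta-1$. The $W$'s of this type therefore form a set of dimension $\le N-\Delta$.

It remains to consider the case $\Delta=1$. If $m\ge3$, then at least two pairs of summands have different slopes, so $\Delta\geq 2$. Hence $m=2$. If the first summand has the smaller slope, then $1=r_1d_2-r_2d_1=r_1n-rd_1$, so $(r_1,d_1)=(\rho,d)$. By (B2), $\cE_W\cong\cS_\lambda\oplus\cT_\lambda$ for some $\lambda$. Hence $W\in D_\ex$.

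\smallskip
{\bf The function field.} We return to the field $k$. Let $K=k(C')$, let
\[
H\;:=\;H^0(\cS_K)\oplus H^0(\cT_K),
\]
and let $\Gamma$ be the group of $K$-points of $\Aut(\cS_K\oplus\cT_K)$. By \eqref{eq.homs}, $\Gamma\cong K\rtimes(K^\times)^2$, so it is Zariski-dense in the automorphism group.

The function field of $X(\cS\oplus\cT)$ is $K(\Gr(s,H))$. In characteristic zero, a rational function descends to $D_\ex$ if and only if it is constant on the general fiber of $w$. Hence
\[
k(D_\ex)\;=\;K(\Gr(s,H))^\Gamma .
\]

The group $\Gamma$ acts by scalars on $H^0(\cT_K)$ and on $H/H^0(\cT_K)$, so it preserves a complete flag in $H$. Let $F$ be the member of that flag having dimension $n-s$. The subspaces complementary to $F$ form a $\Gamma$-stable open subset of $\Gr(s,H)$, which is an affine space under $\Hom(H/F,F)$. The group $\Gamma$ acts on it by affine transformations whose linear parts are simultaneously triangular. By Lemma~\ref{lem.miyata}, $k(D_\ex)$ is purely transcendental over $K$.
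\end{proof}

\subsection{Derived equivalent curves occur}

\begin{theorem}\label{thm.grass}
The birational map $\varphi:\GG_\se\dashrightarrow\GG_\ex$ defined by $w$ satisfies
\[
c(\varphi)\;=\;[D_\ex]-[D_\se]\;=\;[\Pic^d_C\times\PP^{N-2}]-[C\times\PP^{N-2}].
\]
Hence $[\Pic^d_C]-[C]$ occurs in dimension $N$.
\end{theorem}

\begin{proof}
Combine Propositions~\ref{prop.iso}, \ref{prop.Dsec}, and~\ref{prop.Dext} with Lemma~\ref{lem.boundary}(1). Both Grassmannians are isomorphic over $k$ to the rational variety $\Gr(s,n)$, so Lemma~\ref{lem.boundary}(2) applies.
\end{proof}

The curve $\Pic^d_C$ depends only on $\pm d$ modulo $n$, so this proves Theorem~\ref{thm.main.grass}.

\begin{corollary}\label{cor.derived}
If $a$ is prime to the period of $C$, then $[\Pic^a_C]-[C]\in\sI(k)$.
\end{corollary}

\begin{proof}
Let $n$ be the index of $C$. The period and index have the same prime factors \cite{LT}, so $a$ is a unit modulo $n$. If $a\equiv\pm1\pmod n$, then $\Pic^a_C\cong C$. Otherwise there is an $r\in[2,n-2]$ such that $ra\equiv-1\pmod n$. The integer $d$ in \eqref{eq.rho} is then congruent to $a$, and Theorem~\ref{thm.grass} applies.
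\end{proof}

\begin{corollary}\label{cor.fibrations}
Let $Y\to\PP^m_k$ and $Y'\to\PP^m_k$ be dominant morphisms of varieties whose generic fibers are derived equivalent genus one curves. For some $j$, $[Y'\times\PP^j]-[Y\times\PP^j]$ is the invariant of an element of $\Bir(\PP_k^{m+j+2})$.
\end{corollary}

\begin{proof}
If the generic fibers are isomorphic there is nothing to prove. Otherwise, carry out the construction above over $k(\PP^m)$. Over a small enough open set $B\subseteq\PP^m$, the isomorphism in Proposition~\ref{prop.iso} spreads out to an isomorphism between two open subsets of $\Gr(s,n)\times B$. After shrinking $B$, the only divisors in their complements are the closures of $D_\se$ and $D_\ex$. These are birational over $k$ to $Y\times\PP^{N-2}$ and $Y'\times\PP^{N-2}$. The remaining boundary divisors in $\Gr(s,n)\times\PP^m$ lie over $\PP^m-B$, and are the same for both open sets. Now apply Lemma~\ref{lem.boundary}.
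\end{proof}

\section{The relation between $\sI(k)$ and Albanese schemes}\label{sec.alb}

\subsection{The Albanese scheme $\cA_Z$}

Let $Z$ be a smooth projective $k$-scheme. Its {\sf Albanese scheme} $\cA_Z$ is a commutative group scheme whose identity component is the Albanese variety of $Z$ and whose component group is $\ZZ[\pi_0(Z_{\kbar})]$. We use the following properties; see \cite[\S8]{KaS}.
\begin{enumerate}
\item[(A1)] $\cA_{Z\sqcup Z'}=\cA_Z\oplus\cA_{Z'}$, and $\cA_C=\Pic_C$ when $C$ is a curve.
\item[(A2)] $Z\mapsto\cA_Z$ is an additive functor for Chow correspondences with integer coefficients, and the surjection $CH_0(Z_{\kbar})\to\cA_Z(\kbar)$ is natural for them.
\item[(A3)] Stably birational varieties have isomorphic Albanese schemes.
\end{enumerate}

\begin{proposition}\label{prop.alb}
If $\sum[C_i]-\sum[C'_j]\in\sI(k)$, then there is a smooth projective $k$-scheme $Z$ such that
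\[
\cA_Z\oplus\bigoplus_i\Pic_{C_i}\;\cong\;\cA_Z\oplus\bigoplus_j\Pic_{C'_j}.
\]
\end{proposition}

\begin{proof}
Let $\varphi\in\Bir(\PP^N_k)$ have the given invariant. By weak factorization \cite{AKMW}, $\varphi$ is a composition of blow-ups and blow-downs of smooth projective varieties along smooth connected centers of codimension $\ge2$. Write $Z_a$ for the centers of the blow-ups, $Z'_b$ for those of the blow-downs, and $e_a$ and $e_b'$ for their codimensions. We define
\[
Z\;:=\;\operatorname{Spec}k\sqcup\bigsqcup_aZ_a\qquad\text{and}\qquad Z'\;:=\;\operatorname{Spec}k\sqcup\bigsqcup_bZ'_b .
\]

\underline{Claim:} $\cA_Z\cong\cA_{Z'}$.

\underline{Proof:} Write $M(-)$ for the covariant Chow motive with integer coefficients. Applying the blow-up formula \cite{Man} at each step gives an isomorphism
\begin{equation}\label{eq.motives}
M(\PP^N)\oplus\bigoplus_a\bigoplus_{i=1}^{e_a-1}M(Z_a)(i)\;\cong\;M(\PP^N)\oplus\bigoplus_b\bigoplus_{i=1}^{e'_b-1}M(Z'_b)(i).
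\end{equation}
Decompose $M(\PP^N)$ as $\bigoplus_{i=0}^NM(\operatorname{Spec}k)(i)$. The summands with $i=1$ add up to $M(Z)(1)$ on the left and $M(Z')(1)$ on the right. The components of \eqref{eq.motives} and its inverse between these two summands are correspondences $\alpha:M(Z)\to M(Z')$ and $\beta:M(Z')\to M(Z)$.

Now extend scalars to $\kbar$ and apply $CH_1$. Since $CH_1(M(Y)(i))=CH_{1-i}(Y)$, all the other summands contribute zero. Hence $\alpha$ and $\beta$ induce mutually inverse maps between $CH_0(Z_{\kbar})$ and $CH_0(Z'_{\kbar})$. By (A2), they induce mutually inverse homomorphisms between $\cA_Z$ and $\cA_{Z'}$. $\lozenge$

The exceptional divisor of a blow-up is stably birational to its center. Thus, by \eqref{eq.additive},
\[
\sum[Z_a]+\sum[C_j']\;=\;\sum[Z_b']+\sum[C_i]
\]
in the free abelian group on stable birational classes. By (A1) and (A3), $\cA_Z\oplus\bigoplus\Pic_{C'_j}\cong\cA_{Z'}\oplus\bigoplus\Pic_{C_i}$. The result now follows from the claim.
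\end{proof}

\subsection{The converse for pairs of curves}

\begin{theorem}\label{thm.converse}
Let $E=\Pic^0_C$ and suppose $\End_k(E)=\ZZ$. If $[C']-[C]\in\sI(k)$, then $C'\cong\Pic^d_C$ for some $d$ that is prime to the period of $C$.
\end{theorem}

\begin{proof}
A homomorphism $f$ between Albanese schemes induces a homomorphism $f^0$ between their identity components and a homomorphism $\pi_0f$ between their component groups. Consider the additive category whose objects are the Albanese schemes and whose morphisms are the pairs $(f^0,\pi_0f)$ that arise in this way. Its morphism groups are finitely generated.

Fix a prime $p$ and tensor the morphism groups with $\FF_p$. The idempotent completion of the resulting category has finite endomorphism rings, so it has the Krull--Schmidt property \cite{Kra}. We can therefore cancel $\cA_Z$ in Proposition~\ref{prop.alb}. Thus there are homomorphisms $f:\Pic_C\to\Pic_{C'}$ and $g:\Pic_{C'}\to\Pic_C$ such that $g^0f^0$ and $\pi_0(gf)$ are integers congruent to 1 modulo $p$. It follows that $f^0$ is an isogeny of degree prime to $p$, and that $\pi_0f$ is multiplication by an integer $v$ prime to $p$.

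Let $E'=\Pic^0_{C'}$. Since $\End_k(E)=\ZZ$, the group $\Hom_k(E,E')$ is infinite cyclic. By the previous paragraph the degree of its generator is prime to every $p$, so the generator is an isomorphism. We use it to identify $E'$ with $E$.

For a given $p$, $f^0$ is now multiplication by an integer $u$ prime to $p$. The map $\Pic^1_C\to\Pic^v_{C'}$ given by $f$ is equivariant with respect to $f^0$. Hence the classes $\tau,\tau'\in H^1(k,E)$ of $C$ and $C'$ satisfy $u\tau=v\tau'$. Their $p$-primary parts therefore generate the same subgroup. This holds for every $p$, so $\tau'=d\tau$ for some $d$ that is prime to the order of $\tau$.
\end{proof}

\section{The group $\sI(\CC)$ is generated by squares of isogenies}\label{sec.complex}

In this section $k=\CC$.

\subsection{Cremona transformations from permutation lattices}

Let $G$ be a finite group acting faithfully on a smooth projective curve $E$ in such a way that $E/G\cong\PP^1$. Given a finite $G$-set $X=\bigsqcup G/H_i$ with $m$ elements, we define
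\[
\langle X\rangle\;:=\;\sum_i\,[(E/H_i)\times\PP^{m-1}].
\]

\begin{lemma}\label{lem.tori}
If $X$ and $Y$ are $G$-sets with $m$ elements such that $\ZZ[X]\cong\ZZ[Y]$ as $G$-modules, then $\langle Y\rangle-\langle X\rangle\in c(\Bir(\PP^{m+1}))$.
\end{lemma}

\begin{proof}
Let $B\subseteq\bA^1\subseteq E/G$ be a dense open set over which the quotient map is \'etale, and let $E^\circ$ be its preimage. Consider the varieties
\[
T_X\;:=\;(E^\circ\times\GG_m^X)/G\;\subseteq\;V_X\;:=\;(E^\circ\times\bA^X)/G .
\]
The second is a vector bundle over $B$, so is isomorphic to $B\times\bA^m$. Since $\GG_m^X=\Hom(\ZZ[X],\GG_m)$, the hypothesis implies that $T_X\cong T_Y$.

The complement $V_X-T_X$ has one component for each orbit in $X$. If $x\in X$ has stabilizer $H$, the component for the orbit of $x$ is the image of $(E^\circ\times\bA^{X-\{x\}})/H$. That variety is a vector bundle of rank $m-1$ over $E^\circ/H$. It maps birationally onto the component because a general point of a coordinate hyperplane lies on no other coordinate hyperplane.

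Embed both $V_X$ and $V_Y$ in $\PP^{m+1}$ as $B\times\bA^m$. The boundary divisors outside $B\times\bA^m$ are the same for $T_X$ and $T_Y$, so $\partial T_Y-\partial T_X=\langle Y\rangle-\langle X\rangle$. Now apply Lemma~\ref{lem.boundary}.
\end{proof}

If $K_1$ and $K_2$ are finite subgroups of an elliptic curve $E$ whose orders are relatively prime, we define
\[
\square(E;K_1,K_2)\;:=\;[E]-[E/K_1]-[E/K_2]+[E/(K_1+K_2)].
\]

\begin{proposition}\label{prop.square}
If $K_p$ and $K_q$ are subgroups of $E$ whose orders are distinct primes $p$ and $q$, then $\square(E;K_p,K_q)$ occurs in dimension $2(p+1)(q+1)+1$.
\end{proposition}

\begin{proof}
Let $K=K_p+K_q$, and let $G$ be the group generated by the translations in $K$ and the map $x\mapsto-x$. It is dihedral of order $2pq$. Every element in $G-K$ has the form $x\mapsto a-x$, so $E/H\cong\PP^1$ whenever $H\not\subseteq K$.

Apply Lemma~\ref{lem.tori} to the $G$-sets in Proposition~\ref{prop.lattice}. Each of $R$ and $R'$ contributes four rational varieties, and these cancel. What remains is $\square(E;K_p,K_q)$ multiplied by a projective space.
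\end{proof}

\subsection{Relations between products of elliptic curves}

We define two subgroups of the free abelian group on complex elliptic curves:
\begin{itemize}
\item[-] $\sR$ is generated by the elements in Proposition~\ref{prop.square};
\item[-] $\sK$ consists of the $\sum[E_i]-\sum[E_j']$ such that $P\times\prod E_i\cong P\times\prod E'_j$ for some abelian variety $P$.
\end{itemize}

Every $\square(E;K_1,K_2)$ belongs to $\sR$. To see this, choose composition series $(K_1^i)$ and $(K_2^j)$. The curves $E/(K_1^i+K_2^j)$ form a rectangular grid, each small square in the grid gives a generator of $\sR$, and the sum of these generators is $\square(E;K_1,K_2)$.

\begin{theorem}\label{thm.complex}
$\sR=\sI(\CC)=\sK$.
\end{theorem}

\begin{proof}
Proposition~\ref{prop.square} shows that $\sR\subseteq\sI(\CC)$. Taking identity components in Proposition~\ref{prop.alb} shows that $\sI(\CC)\subseteq\sK$. We must prove that $\sK\subseteq\sR$.

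Call a function on abelian varieties {\sf additive} if it sends products to sums. Such a function vanishes on $\sK$, and hence on $\sR$. For an elliptic curve $E$ and an abelian variety $A$, we define
\[
Q_E(A)\;:=\;\text{the torsion subgroup of }\coker\big(\Hom(E,A)\otimes H_1(E,\ZZ)\to H_1(A,\ZZ)\big).
\]
The additive functions we use are built from $\Hom(E,-)$ and $Q_E$, so they vanish on elliptic curves that are not isogenous to $E$. We can therefore work with one isogeny class at a time. Thus, let $\xi$ be the part of an element of $\sK$ that lies in a single isogeny class. It is annihilated by the functions attached to curves in that class, and this remains true if we change $\xi$ by squares in that class. Applying $\rank\Hom(E,-)$ shows that the coefficients of $\xi$ add up to zero.

\smallskip
{\bf (I) The curves do not have complex multiplication.}
Let $\delta(E,E')$ be the degree of a generator of $\Hom(E,E')$. It divides the degree of every isogeny $E\to E'$, and $Q_E(E')$ is cyclic of order $\delta(E,E')$.

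Fix $E_0$ in the isogeny class. Every curve in the class is $E_0/K$ for some finite subgroup $K$. If $K_{(p)}$ denotes the $p$-primary part of $K$, then induction on the number of primes dividing $|K|$ gives
\[
[E_0/K]-[E_0]\;\equiv\;\sum_p\big([E_0/K_{(p)}]-[E_0]\big)\pmod\sR .
\]
We may therefore assume that $\delta(E_0,E)$ is 1 or a prime power for every $E$ that appears in $\xi$.

Suppose $E$ appears in $\xi$ and $\delta(E_0,E)$ is a positive power of $p$. The function
\[
\nu(A)\;:=\;\rank\Hom(E,A)-\dim_{\FF_p}\big(Q_E(A)\otimes\FF_p\big)
\]
is additive. Its value on a curve $E'$ in the class is 1 if $p\nmid\delta(E,E')$, and is 0 otherwise.

Suppose $E'$ appears in $\xi$ and $p\nmid\delta(E,E')$. Then $p$ divides $\delta(E_0,E')$, because otherwise there would be an isogeny $E_0\to E$ of degree prime to $p$. Thus $\delta(E_0,E')$, and hence $\delta(E,E')$, is a power of $p$. It follows that $E'\cong E$.

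The coefficient of $[E]$ in $\xi$ is therefore $\nu(\xi)$, which is zero. Hence $\xi$ is a multiple of $[E_0]$, and so $\xi=0$.

\smallskip
{\bf (II) The curves have complex multiplication by a field $F$.}
Let $O$ be the ring of integers in $F$, and let $O_f=\ZZ+fO$. We write $[\Lambda]$ for $[\CC/\Lambda]$.

Every curve in the class is $\CC/\fa$ where, for some $f$, $\fa$ is an ideal in $O_f$ whose index is prime to $f$. For such an ideal, $[O:\fa O]=[O_f:\fa]$; see \cite[\S7]{Cox} for both facts. The subgroups $O_f/\fa$ and $\fa O/\fa$ of $\CC/\fa$ therefore have relatively prime orders, namely $[O_f:\fa]$ and $f$, and their sum is $O/\fa$. Hence
\begin{equation}\label{eq.cm1}
[\fa]\;\equiv\;[O_f]+[\fa O]-[O]\pmod\sR .
\end{equation}
In the same way, if $f$ and $g$ are relatively prime, and $\fb$ and $\fc$ are ideals in $O$ with relatively prime norms, then
\[
[O_{fg}]\;\equiv\;[O_f]+[O_g]-[O]\qquad\text{and}\qquad[\fb\fc]\;\equiv\;[\fb]+[\fc]-[O].
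\]
Any two ideal classes have representatives with relatively prime norms, so $\fb\mapsto[\fb]-[O]$ is a homomorphism from the class group of $O$ to the quotient by $\sR$. We may therefore assume that
\[
\xi\;=\;\big([\fb]-[O]\big)+\sum_{f}m_f\big([O_f]-[O]\big),
\]
where $f$ runs over the prime powers $>1$.

Let $E=\CC/O$. Since $\Hom(E,\CC/O_f)=fO$ and $\Hom(E,\CC/\fb)=\fb$,
\[
Q_E(\CC/O_f)\cong\ZZ/f\ZZ\qquad\text{and}\qquad Q_E(\CC/\fb)=0 .
\]
For a prime power $f$, the number of summands $\ZZ/f\ZZ$ in the primary decomposition of $Q_E(A)$ is an additive function of $A$. Hence every $m_f$ is zero. The Steinitz class of the projective $O$-module $\Hom(E,A)$ is also additive, so $\fb$ is principal. Hence $\xi=0$.
\end{proof}

\appendix

\section{Permutation lattices for dihedral groups}\label{app.lattices}

Let $p$ and $q$ be distinct primes, labelled so that $q$ is odd. Let $K=K_p\times K_q$ be cyclic of order $pq$, and let $G=K\rtimes\langle\iota\rangle$ be the dihedral group of order $2pq$.

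For a finite $G$-set $X$, we write $I(X)$ for the kernel of the degree map $\ZZ[X]\to\ZZ$. If $|X_1|=p$ and $|X_2|=q$, there is an exact sequence
\begin{equation}\label{eq.resolution}
0\to I(X_1)\otimes I(X_2)\to\ZZ[X_1\times X_2]\oplus\ZZ\to\ZZ[X_1]\oplus\ZZ[X_2]\to0 .
\end{equation}
Indeed, the two projections map $\ZZ[X_1\times X_2]$ onto the pairs having equal degrees, with kernel $I(X_1)\otimes I(X_2)$. We send $1\in\ZZ$ to $\big(a\sum_{x\in X_1}x,\;b\sum_{x\in X_2}x\big)$, where $ap-bq=1$.

\begin{proposition}\label{prop.lattice}
There are $G$-sets $R$ and $R'$, each having four orbits and no stabilizer contained in $K$, such that
\[
\ZZ[\,G\sqcup G/K\sqcup R\,]\;\cong\;\ZZ[\,G/K_p\sqcup G/K_q\sqcup R'\,].
\]
These lattices have rank $2(p+1)(q+1)$.
\end{proposition}

\begin{proof}
Let $X_1=G/K_q\langle\iota\rangle$ and $X_2=G/K_p\langle\iota\rangle$, and define
\[
M\;:=\;I(X_1)\otimes I(X_2).
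\]
Let $M^-$ be the twist of $M$ by the non-trivial character of $G/K$.

\underline{Claim 1:} $M^-\cong I(X_1')\otimes I(X_2)$ for a $G$-set $X_1'$ on which $K_p$ acts simply transitively and $K_q$ acts trivially.

\underline{Proof:} Suppose $p=2$, and let $\kappa$ generate $K_p$. Take $X_1'=G/K_q\langle\kappa\iota\rangle$. Then $\kappa$ acts by $-1$ on both of the rank-one lattices $I(X_1)$ and $I(X_1')$, while $\iota$ acts on them by opposite signs.

Suppose $p$ is odd. A generator $\eta$ of $K$ acts on $M$ as a primitive $pq^{\rm th}$ root of unity, making $M$ a module over the ring of cyclotomic integers. Since the order of $\eta^2$ is not a prime power, $\eta-\eta^{-1}$ is a unit in that ring. It commutes with $K$ and anticommutes with $\iota$, so it is an isomorphism $M\to M^-$. Take $X_1'=X_1$. $\lozenge$

\underline{Claim 2:} $M\oplus M^-\cong M\otimes\ZZ[G/K]$.

\underline{Proof:} The right-hand side is the set of pairs of elements in $M$, with $K$ acting diagonally and $\iota(u,v)=(\iota v,\iota u)$. Let $\zeta$ generate $K_q$, and define
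\[
\Theta(x,y)\;:=\;(x+\zeta y,\;x-\zeta^{-1}y).
\]
This commutes with $K$. Since $\iota\zeta=\zeta^{-1}\iota$,
\[
\iota\,\Theta(x,y)\;=\;(\iota x-\zeta\iota y,\;\iota x+\zeta^{-1}\iota y)\;=\;\Theta(\iota x,-\iota y),
\]
so $\Theta$ is $G$-equivariant. The element $\zeta$ acts on $M$ as a primitive $q^{\rm th}$ root of unity, and the determinant of $\Theta$ over $\ZZ[\zeta]$ is $-(\zeta+\zeta^{-1})$. That is a unit because $q$ is odd. $\lozenge$

We now have two resolutions of the lattice $\widetilde M:=M\otimes\ZZ[G/K]$. Tensoring \eqref{eq.resolution} with $\ZZ[G/K]$ gives
\[
0\to\widetilde M\to\ZZ[G\sqcup G/K]\to\ZZ[G/K_q\sqcup G/K_p]\to0 .
\]
By the two claims, the direct sum of the sequences \eqref{eq.resolution} for $(X_1,X_2)$ and $(X_1',X_2)$ has the form
\[
0\to\widetilde M\to\ZZ[R']\to\ZZ[R]\to0,
\]
where
\begin{align*}
R&\;:=\;X_1\sqcup X_2\sqcup X_1'\sqcup X_2,\\
R'&\;:=\;(X_1\times X_2)\sqcup\{\mathrm{pt}\}\sqcup(X_1'\times X_2)\sqcup\{\mathrm{pt}\}.
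\end{align*}
The group $K$ acts transitively on each of these eight pieces, so no stabilizer is contained in $K$.

The pushout of the two embeddings of $\widetilde M$ is an extension of $\ZZ[R]$ by $\ZZ[G\sqcup G/K]$, and is also an extension of $\ZZ[G/K_q\sqcup G/K_p]$ by $\ZZ[R']$. Every extension of one permutation lattice by another splits: by Shapiro's lemma, the relevant $\Ext^1$ is a sum of groups $H^1(H,\ZZ)=\Hom(H,\ZZ)=0$ with $H$ finite. This gives the isomorphism. The rank is $2pq+2+2(p+q)$.
\end{proof}

\end{document}
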